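\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
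\renewcommand{\theenumi}{\roman{enumi}}

\title{An Easton theorem for fresh subsets of measurable ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the spectra of cofinalities at which the ultrapowers by the normal ultrafilters on a strongly compact cardinal $\delta$ have fresh subsets, assuming the $\GCH$ above $\delta$. These spectra always satisfy a closure condition. For finitely many ultrafilters, it says that each spectrum is closed under successors of limits of length at most $\delta$, and that the spectra grow along the Mitchell order. Conversely, starting from two supercompact cardinals, every pattern satisfying the condition is realized in a cofinality-preserving extension, for all normal ultrafilters at once. In particular, one ultrapower can have the approximation property while another has fresh subsets at all cofinalities above $\delta$, which answers a question of L\"ucke and M\"uller. We also obtain a model in which inclusion of spectra is the Mitchell order, and a restriction on the spectrum that holds at every measurable cardinal.
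\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a normal ultrafilter on a measurable cardinal $\delta$ and let $j_U\colon V\to M_U$ be the embedding into its transitive ultrapower. The model $M_U$ contains every $\delta$-sequence of its elements and omits some $\delta^+$-sequence. This paper is about the places, among the larger ordinals, where the difference between $M_U$ and $V$ reappears.

\begin{definition}[Hamkins]
An unbounded subset of a limit ordinal is \emph{fresh} over an inner model $M$ if all of its proper initial segments belong to $M$, but the set itself does not.
\end{definition}

Following work of Sakai \cite{Sakai} and Shani \cite{Shani}, L\"ucke and M\"uller \cite{LM} set out to determine which limit ordinals have a subset that is fresh over $M_U$. Unless we say otherwise, we assume that the $\GCH$ holds \emph{above $\delta$}, that is, at all cardinals greater than or equal to $\delta$. Then no ordinal of cofinality at most $\delta$ has such a subset, and every ordinal of cofinality $\delta^+$ has one \cite[Propositions 1.2 and 1.3]{LM}.

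For larger cofinalities, two extremes are known. If $\delta^{++}$ arises by collapsing a strongly compact cardinal, then $M_U$ has the $\delta^{++}$-approximation property\footnote{This means that a set $A$ of ordinals belongs to $M_U$ whenever $A\cap a\in M_U$ for all $a\in M_U$ of size less than $\delta^{++}$ in $M_U$; see \cite{Hamkins}.} and there are no further fresh sets (\cite{Sakai} and \cite[Theorem 1.4]{LM}). In Jensen-style extender models without subcompact cardinals, fresh sets exist at all larger cofinalities that are not weakly compact \cite[Theorem 1.7]{LM}. In both cases the answer is independent of $U$, and \cite[Question 8.2]{LM} asks whether it can depend on $U$.

We will describe what lies between these extremes. To accommodate proper classes, we work in G\"odel--Bernays set theory with global choice.

\begin{definition}
Let $R_U$ be the class of regular cardinals of $M_U$ whose cofinality in $V$ is greater than $\delta^+$.
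\begin{enumerate}
\item The \emph{fresh spectrum} $\Fr(U)$ consists of all $\lambda\in R_U$ such that some ordinal of cofinality $\lambda$ in $M_U$ has an unbounded subset that is fresh over $M_U$. We set $\Spec(U)=\{\cof(\lambda)\mid\lambda\in\Fr(U)\}$.
\item A \emph{pattern} is a sequence $\seq{S_U}{U\in\UU}$, where $\UU$ is a set of normal ultrafilters on $\delta$ and $S_U\subseteq R_U$ for all $U\in\UU$.
\end{enumerate}
\end{definition}

The relevant patterns are the \emph{closed} ones of Definition \ref{def:limit}. For finitely many ultrafilters they have a simple description. Recall that $U$ lies below $W$ in the \emph{Mitchell order} if $U\in M_W$.

\begin{proposition}\label{prop:explicit}
Every closed pattern $\seq{S_U}{U\in\UU}$ has the following properties for all $U,W\in\UU$. If $\UU$ is finite, then every pattern with these properties is closed.
\begin{enumerate}
\item[(A)] If $\nu$ is the supremum of a strictly increasing sequence in $S_W$ of limit length at most $\delta$, then $(\nu^+)^{M_W}\in S_W$.
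\item[(B)] Suppose that $U\in M_W$ and $\lambda\in S_U$. If $\lambda\in\ran(j_U)$, then $j_W(\cof(\lambda))\in S_W$. Otherwise, $\cof(\lambda)\in S_W$.
\end{enumerate}
\end{proposition}

The next two theorems are our main result. The first shows that closure is necessary.

\begin{theorem}\label{thm:necessary}
If $\delta$ is strongly compact and the $\GCH$ holds above $\delta$, then the pattern $\seq{\Fr(U)}{U\in\UU}$ is closed for every set $\UU$ of normal ultrafilters on $\delta$.
\end{theorem}

The second shows that there is no other restriction. Call a class forcing \emph{mild} if it preserves $\ZFC$, all cofinalities and the $\GCH$ above $\delta$, and adds no $\delta^+$-sequences of ordinals. Such a forcing changes neither the normal ultrafilters on $\delta$, nor their Mitchell order, nor the classes $R_U$.

\begin{theorem}\label{thm:main}
Assume that the $\GCH$ holds and that $\delta<\kappa$ are supercompact. Then there is a generic extension in which the $\GCH$ holds above $\delta$ and the following is true. For every closed pattern $\seq{S_U}{U\in\UU}$, some mild forcing forces that $\delta$ is supercompact and that the following are equivalent for all $U\in\UU$ and all limit ordinals $\lambda$:
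\begin{enumerate}
\item Some unbounded subset of $\lambda$ is fresh over $M_U$.
\item Either $\cof(\lambda)=\delta^+$ or $\cof(\lambda)^{M_U}\in S_U$.
\end{enumerate}
\end{theorem}

For a single ultrafilter, the possible spectra are therefore exactly the subclasses of $R_U$ that satisfy (A). It follows that freshness is not a matter of cofinality in $V$ alone: if $\nu$ is singular of cofinality $\delta$, then either one of $\nu^+$ and $j_U(\nu^+)$ can have a fresh subset while the other has none. For two ultrafilters with $U_1\notin M_{U_0}$, we may take $S_{U_0}=\emptyset$ and $S_{U_1}=R_{U_1}$, so both extremes occur in one model. Condition (B) accounts for all the interaction between two ultrafilters, and it can be used to recover the Mitchell order.

\begin{corollary}\label{cor:mitchell}
Relative to two supercompact cardinals, it is consistent that $\delta$ is supercompact and that, for all normal ultrafilters $U$ and $W$ on $\delta$, we have $\Spec(U)\subseteq\Spec(W)$ if and only if $U=W$ or $U\in M_W$.
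\end{corollary}

If we only wish to control the classes $\Spec(U)$, the construction applies to an arbitrary measurable cardinal.

\begin{theorem}\label{thm:measurable}
Assume that $V$ is a $\Col(\delta^+,{<}\kappa)$-generic extension of a model in which $\delta$ is measurable, $\kappa>\delta$ is supercompact and the $\GCH$ holds above $\delta$. Let $\UU$ be a finite set of normal ultrafilters on $\delta$ and, for $U\in\UU$, let $T_U$ be a class of regular cardinals greater than $\delta^+$. Suppose that the following hold for all $U,W\in\UU$:
\begin{enumerate}
\item If $\nu$ is singular, $\cof(\nu)\leq\delta$ and $T_U\cap\nu$ is unbounded in $\nu$, then $\nu^+\in T_U$.
\item If $U\in M_W$, then $T_U\subseteq T_W$.
\end{enumerate}
Then some mild forcing forces, for all $U\in\UU$, that $\Spec(U)=T_U$ and that $M_U$ has the $\delta^{++}$-approximation property in case $T_U=\emptyset$.
\end{theorem}

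We do not have a complete classification for cardinals that are merely measurable. However, assumption (i) cannot simply be dropped. For example, the next result shows that $\Spec(U)$ is never the class of all successors of regular cardinals above $\delta$.

\begin{theorem}\label{thm:zfc}
Let $U$ be a normal ultrafilter on a measurable cardinal $\delta$ and assume that the $\GCH$ holds above $\delta$. Let $\nu$ be a singular cardinal of cofinality $\delta$ such that $\Spec(U)\cap\nu$ is unbounded in $\nu$. Then either $\nu^+\in\Spec(U)$, or $\Spec(U)$ contains successors of singular cardinals unboundedly in $\nu$.
\end{theorem}

Finally, we determine what it costs for the dependence on the ultrafilter to appear at $\delta^{++}$. No cardinal arithmetic is assumed here.

\begin{theorem}\label{thm:strength}
The following are equiconsistent:
\begin{enumerate}
\item Some weakly compact cardinal lies above a measurable cardinal.
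\item There are normal ultrafilters $U_0$ and $U_1$ on a cardinal $\delta$ such that $\delta^{++}$ has an unbounded subset that is fresh over $M_{U_1}$, but none that is fresh over $M_{U_0}$.
\end{enumerate}
\end{theorem}

Our models are intermediate extensions of an Easton product of Cohen forcings. For each $\lambda\in S_U$ we add $\delta$ many Cohen sets, and we then forget everything about them that can be changed on a $U$-null set of coordinates. Their ultraproduct survives as a fresh set. The main work is to show that nothing else does, except at the limits required by Theorem \ref{thm:necessary}.

The idea of adding an incompact object that disappears in a closed outer extension goes back to Kunen \cite{Kunen}. Related questions were studied by Brodsky and Rinot \cite{BR}, who control different reduced powers of one Souslin tree, and by Fischer, Koelbing and Wohofsky \cite{FKW}, who study spectra of fresh functions for forcing notions.

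\section{Simple properties of patterns}

If $V'\subseteq V''$ are models of $\ZFC$ with the same $\delta$-sequences of ordinals and $f\in V'$, then $[f]_U$ has the same value in $\Ult(V',U)$ and $\Ult(V'',U)$. We use this without comment. We also use the following standard computation.

\begin{lemma}\label{lem:cof}
Let $q$ be an ultrafilter on a set of size at most $\delta$, and let $f$ map this set to regular cardinals greater than $\delta^+$. Let $\nu$ be least such that $f\leq\nu$ almost everywhere; we call $\nu$ the limit of $f$. Then one of the following holds:
\begin{enumerate}
\item $f=\nu$ almost everywhere, and $\prod f/q$ has cofinality $\nu$.
\item $\nu$ is singular, it is the supremum of the values of $f$ below $\nu$, and $\prod f/q$ has cofinality $\nu^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case the constant functions are cofinal. Otherwise $\mu<f<\nu$ holds almost everywhere for each $\mu<\nu$. Hence $\nu$ is singular and fewer than $\nu$ functions are always bounded modulo $q$. The cofinality is therefore at least $\nu^+$, and it is at most $\nu^\delta=\nu^+$.
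\end{proof}

The members of $R_U$ are exactly the ordinals $[f]_U$ with $f$ as in the lemma. So each $\lambda\in R_U$ is either equal to $j_U(\cof(\lambda))$, or there is a singular $\nu$ of cofinality $\delta$ with $\cof(\lambda)=\nu^+\leq\lambda<j_U(\nu)$. In the second case we say that $\lambda$ lies in the \emph{block of $\nu$}. In both cases $|\lambda|=\cof(\lambda)$. If $\nu>\delta$ is singular, then $j_U[\nu]\subseteq\nu$, and it follows that $(\nu^+)^{M_U}=\nu^+$.

A function from a limit ordinal into $M_U$ is \emph{fresh} over $M_U$ if it is not in $M_U$ but all its proper initial segments are.

\begin{lemma}\label{lem:function}
Let $\lambda\in R_U$. Then $\lambda\in\Fr(U)$ if and only if there is a fresh function with domain $\lambda$, and this function can be taken to have ordinal values. If there is a fresh function from $\lambda$ to $2$, then every ordinal of cofinality $\lambda$ in $M_U$ has an unbounded fresh subset.
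\end{lemma}

\begin{proof}
Let $\seq{\tau_\alpha}{\alpha<\lambda}\in M_U$ be increasing and cofinal in $\tau$. If $B\subseteq\tau$ is unbounded and fresh, then $\alpha\mapsto B\cap\tau_\alpha$ is fresh. Composing a fresh function with an injection from $M_U$ makes it ordinal-valued. If $A\colon\lambda\to\mu$ is fresh, then $\{\mu\cdot\alpha+A(\alpha)\mid\alpha<\lambda\}$ is a fresh unbounded subset of $\mu\cdot\lambda$. If $\mu=2$, then $\{\tau_\alpha\mid A(\alpha)=1\}$ is a fresh unbounded subset of $\tau$.
\end{proof}

Set $D=\delta\times(\delta+1)$. Given normal ultrafilters $\seq{U_i}{i<\delta}$, call a set $X\subseteq\delta\times\delta$ \emph{large} if $\{\xi\mid(i,\xi)\in X\}\in U_i$ for all $i<\delta$.

\begin{definition}\label{def:limit}
Let $\vec S=\seq{S_U}{U\in\UU}$ be a pattern and let $W$ be a normal ultrafilter on $\delta$. An ordinal $\lambda$ is a \emph{$W$-limit} of $\vec S$ if there are $U_i\in\UU$ for $i<\delta$, a function $f$ from $\delta\times\delta$ to the regular cardinals above $\delta^+$, and an ultrafilter $E\in M_W$ on $D$ such that:
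\begin{enumerate}
\item $[f(i,\cdot)]_{U_i}\in S_{U_i}$ for all $i<\delta$.
\item $j_W(X)\cap D\in E$ for all large $X$.
\item In $M_W$, the order $\prod_{x\in D}j_W(f)(x)/E$ has cofinality $\lambda$.
\end{enumerate}
The pattern is \emph{closed} if, for each $W\in\UU$, all its $W$-limits belong to $S_W$.
\end{definition}

Note that $\lambda\in R_W$, and that $\lambda$ can be computed by applying Lemma \ref{lem:cof} in $M_W$.

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
Assume that the pattern is closed. For (A), let $\seq{\lambda_i}{i<\mu}$ be the given sequence. Take $U_i=W$ for all $i$, and $[f(i,\cdot)]_W=\lambda_i$ for $i<\mu$, repeating $\lambda_0$ afterwards. Let $E\in M_W$ contain all final segments of $\mu\times\{\delta\}$. Since $j_W(f)(i,\delta)=\lambda_i$, the resulting limit is $(\nu^+)^{M_W}$. For (B), take $U_i=U$ and $[f(i,\cdot)]_U=\lambda$ for all $i$, and let $E$ be the copy of $U$ on $\{0\}\times\delta$. The resulting limit is $j_W(\theta)$ if $\lambda=j_U(\theta)$, and it is $\nu^+$ if $\lambda$ lies in the block of $\nu$.

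Now let $\UU$ be finite, assume (A) and (B), and let $\lambda$ be a $W$-limit with $W\in\UU$. Then there is $U\in\UU$ such that $K\times(\delta+1)\in E$, where $K=\{i\mid U_i=U\}$. For $Z\in U$, the set $X_Z=\{(i,\xi)\mid i\notin K\text{ or }\xi\in Z\}$ is large.

First suppose that $K\times\{\delta\}\in E$. The sets $X_Z$ show that $\delta\in j_W(Z)$ for all $Z\in U$, so $U=W$. Hence $j_W(f)(x)\in S_W$ for almost all $x$, and (A) yields $\lambda\in S_W$.

Otherwise $K\times\delta\in E$. The sets $X_Z$ now show that $U$ is the projection of $E$ to the second coordinate, so $U\in M_W$. Every subset of $K\times\delta$ in $E$ has a section in $U$, because its complement is not large. Let $\nu$ be the limit of $f$ along $E$. If $f=\nu$ almost everywhere, then $j_U(\nu)\in S_U$, and $\lambda=j_W(\nu)\in S_W$ by (B). If not, then $\lambda=\nu^+$ and $S_U$ meets the interval $(j_U(\mu),j_U(\nu))$ for every $\mu<\nu$. So either $S_U$ meets the block of $\nu$, and (B) applies, or $S_U$ is unbounded in $\nu$. In the latter case $S_W$ is unbounded in $\nu$ by (B), and (A) applies.
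\end{proof}

\section{Restrictions on fresh spectra}

Both proofs in this section combine several fresh functions into a branch through a reduced product. The use of strong compactness in the first one is the usual argument for narrow systems; compare \cite{MS} and \cite[Proposition 1.2]{LM}.

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
Let $\lambda$ be a $W$-limit of the pattern, as witnessed by $\seq{U_i}{i<\delta}$, $f$ and $E$. Write $j=j_W$, $M=M_W$ and $\lambda_i=[f(i,\cdot)]_{U_i}$. Fix functions $A_i\colon\lambda_i\to\Ord$ that are fresh over $M_{U_i}$. For each $g\in\prod f$, choose functions $a_g(x)\colon g(x)\to\Ord$ for $x\in\delta\times\delta$ such that
\[
[a_g(i,\cdot)]_{U_i}=A_i\res[g(i,\cdot)]_{U_i}\qquad\text{for all }i<\delta.
\]
If $g\leq h$ pointwise, then $a_g(x)\subseteq a_h(x)$ on a large set, and hence
\begin{equation}\label{eq:coherent}
j(a_g)(x)\subseteq j(a_h)(x)\quad\text{for $E$-almost all }x.
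\end{equation}

\begin{claim*}
There is no sequence $\seq{c(x)}{x\in D}\in M$ of functions such that, for each $g\in\prod f$, we have $j(a_g)(x)\subseteq c(x)$ for $E$-almost all $x$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Given $c$, extend it trivially to $j(\delta\times\delta)$ and write $c=[\eta\mapsto c^\eta]_W$, where each $c^\eta$ is a sequence of functions indexed by $\delta\times\delta$. For $i<\delta$, the set
\[
[\xi\mapsto\{c^\eta(i,\xi)\mid\eta<\delta\}]_{U_i}
\]
consists of at most $\delta^+$ functions from $M_{U_i}$. None of them extends $A_i$. Since $\cof(\lambda_i)>\delta^+$, there is $\alpha_i<\lambda_i$ such that none of them extends $A_i\res\alpha_i$. Pick $g$ with $[g(i,\cdot)]_{U_i}=\alpha_i$ for all $i$. Then
\[
X=\{x\mid a_g(x)\not\subseteq c^\eta(x)\text{ for all }\eta<\delta\}
\]
is large, and $j(a_g)(x)\not\subseteq c(x)$ holds for all $x\in j(X)\cap D$.
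\end{proof}

In $M$, fix a sequence $\seq{g_\alpha}{\alpha<\lambda}$ that is increasing and cofinal in $\prod_{x\in D}j(f)(x)$ modulo $E$. Each $g_\alpha$ is pointwise bounded by $j(g)$ for some $g\in\prod f$: represent it by $\delta$ many members of $\prod f$ and take their supremum. Let $B(\alpha)\in M$ be the equivalence class modulo $E$ of the sequence
\[
\seq{j(a_g)(x)\res g_\alpha(x)}{x\in D},
\]
formed inside a fixed large rank initial segment of $M$. By \eqref{eq:coherent}, this class does not depend on $g$, and $M$ can compute $B\res\beta$ from $B(\beta)$. By Lemma \ref{lem:function}, it suffices to show that $B\notin M$.

Suppose that $B\in M$ and work in $M$. Pick $c_\alpha\in B(\alpha)$ for $\alpha<\lambda$. For $\alpha<\beta$, the set $X_{\alpha,\beta}=\{x\mid c_\alpha(x)\subseteq c_\beta(x)\}$ belongs to $E$. Since $j(\delta)$ is strongly compact and $\lambda>j(\delta)$ is regular, there is a uniform $j(\delta)$-complete ultrafilter $F$ on $\lambda$. As $|E|<j(\delta)$, there are $X\in E$ and an unbounded $K\subseteq\lambda$ with $\{\beta\mid X_{\alpha,\beta}=X\}\in F$ for all $\alpha\in K$. So for each $x\in X$, the functions $c_\alpha(x)$ with $\alpha\in K$ are pairwise compatible. Let $c(x)$ be their union, and let $c(x)=\emptyset$ for $x\notin X$.

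Given $g\in\prod f$, pick $\alpha\in K$ such that $g_\alpha$ dominates $j(g)$ modulo $E$. By \eqref{eq:coherent}, we have $j(a_g)(x)\subseteq c_\alpha(x)\subseteq c(x)$ for almost all $x$. This contradicts the claim.
\end{proof}

Without strong compactness, the branch constructed above may belong to the ultrapower. The next proof shows that this cannot happen too often.

\begin{proof}[Proof of Theorem \ref{thm:zfc}]
Write $j=j_U$ and $M=M_U$. Suppose that $\nu^+\notin\Spec(U)$ and that, for some $\mu<\nu$, the set $\Spec(U)\cap(\mu,\nu)$ contains no successor of a singular cardinal. Pick an increasing sequence $\vec\theta=\seq{\theta_\xi}{\xi<\delta}$ in this set that is cofinal in $\nu$. Then $j(\theta_\xi)\in\Fr(U)$, so we can fix fresh functions $A_\xi\colon j(\theta_\xi)\to\Ord$.

A \emph{twisted family} on a sequence $\seq{\rho_i}{i<\gamma}$ of regular cardinals assigns to each $g\in\prod_{i<\gamma}\rho_i$ a sequence $a_g$ of functions $a_g(i)\colon g(i)\to\Ord$ such that:
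\begin{enumerate}
\item[(a)] If $g\leq h$ pointwise, then $a_g(i)\subseteq a_h(i)$ for all sufficiently large $i$.
\item[(b)] For every sequence $\seq{b_i}{i<\gamma}$ of functions, there is $g$ such that $a_g(i)\not\subseteq b_i$ for all sufficiently large $i$.
\end{enumerate}

\begin{claim*}
For each infinite regular $\gamma<\delta$, there is a twisted family on $\seq{\theta_{\gamma+i}}{i<\gamma}$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $\bar\nu=\sup_{i<\gamma}\theta_{\gamma+i}=\sup_{i<\gamma}j(\theta_{\gamma+i})$. In $M$, the $\GCH$ provides a sequence $\seq{g_\alpha}{\alpha<\bar\nu^+}$ that is increasing and cofinal in $\prod_{i<\gamma}j(\theta_{\gamma+i})$ modulo bounded sets. The sequence $\seq{A_{\gamma+i}\res g_\alpha(i)}{i<\gamma}$ belongs to $M$. Let $B(\alpha)$ be its equivalence class modulo bounded sets, again formed in a large rank initial segment of $M$. All proper initial segments of $B$ are in $M$ and $\bar\nu^+\notin\Spec(U)$, so $B\in M$.

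Using $B$, the model $M$ can choose sequences $a_g$ such that $a_g(i)=A_{\gamma+i}\res g(i)$ for all sufficiently large $i$. No function in $M$ extends any $A_{\gamma+i}$, so these sequences form a twisted family in $M$. The claim follows by elementarity.
\end{proof}

Set $\rho_i=j(\vec\theta)(\delta+i)$ for $i<\delta$. By the claim and elementarity, $M$ has a twisted family $\seq{a_g}{g\in\prod_{i<\delta}\rho_i}$. This product is the same in $M$ and $V$. Each $\rho_i$ lies in the block of $\nu$, and so has cofinality $\nu^+$.

Let $A$ be the union of all $[a_g]_U$. By (a), this is a function whose proper initial segments lie in $M$. Its domain $[i\mapsto\rho_i]_U$ has cofinality $j(\nu^+)$ in $M$. Since $j(\nu^+)\notin\Fr(U)$, we get $A=[i\mapsto b_i]_U$ for some functions $b_i\colon\rho_i\to\Ord$.

For almost all $i$, every proper initial segment of $b_i$ is in $M$. Otherwise there would be $g$ with $b_i\res g(i)\notin M$ for almost all $i$, although $b_i\res g(i)=a_g(i)$ for almost all $i$. Since $\rho_i\notin\Fr(U)$, it follows that $b_i\in M$ for almost all $i$. We may therefore assume that $\seq{b_i}{i<\delta}\in M$. Now (b) gives $g$ with $[a_g]_U\not\subseteq A$, a contradiction.
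\end{proof}

\section{Adding fresh subsets}\label{sec:forcing}

Fix a pattern $\vec S=\seq{S_U}{U\in\UU}$. We first arrange the coordinates of our forcing.

\begin{definition}\label{def:rows}
A \emph{system of rows} for $\vec S$ consists of a class $I$, a regular cardinal $\theta_x>\delta^+$ and an ordinal $\xi_x<\delta$ for each $x\in I$, and a \emph{row} $e_{U,\lambda}\colon\delta\to I$ for each $U\in\UU$ and $\lambda\in S_U$. We say that $Y\subseteq I$ \emph{captures} $e_{U,\lambda}$ if $e_{U,\lambda}^{-1}[Y]\in U$, and we require:
\begin{enumerate}
\item For each $\theta$, there are at most $\theta$ many $x$ with $\theta_x=\theta$.
\item If $e=e_{U,\lambda}$, then $\xi_{e(\xi)}=\xi$ for all $\xi$, and $[\xi\mapsto\theta_{e(\xi)}]_U=\lambda$.
\item Rows belonging to different ultrafilters have disjoint ranges.
\item Every set of size at most $\delta$ captures at most $\delta$ many rows.
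\end{enumerate}
\end{definition}

A block contains many cardinals of $M_U$. To meet the last requirement for such cardinals, we use the following principle, which will be forced in Lemma \ref{lem:star}.
\begin{itemize}
\item[$(*)$] For every normal ultrafilter $U$ on $\delta$ and every singular $\nu$ of cofinality $\delta$, there is an unbounded $C\subseteq\nu^+$ such that $|C\cap j_U(y)|\leq\delta$ for all sets $y$ of at most $\delta$ ordinals.
\end{itemize}

\begin{lemma}\label{lem:rows}
If $(*)$ holds, or if $S_U\subseteq\ran(j_U)$ for all $U\in\UU$, then $\vec S$ has a system of rows.
\end{lemma}

\begin{proof}
Set $c_{U,\lambda}=0$ for $\lambda\in S_U\cap\ran(j_U)$. On the part of $S_U$ in the block of $\nu$, let $\lambda\mapsto c_{U,\lambda}$ be an injection into the set $C$ given by $(*)$. In both cases $c_{U,\lambda}<\lambda$. Choose $f$ and $c$ representing $\lambda$ and $c_{U,\lambda}$ such that each $f(\xi)$ is a regular cardinal above $\delta^+$ and $c(\xi)<f(\xi)$. Set
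\[
e_{U,\lambda}(\xi)=\langle U,\xi,f(\xi),c(\xi)\rangle.
\]
Let $I$ consist of these tuples, and let $\xi_x$ and $\theta_x$ be the second and third entries of $x$. Since $|\UU|\leq\delta^{++}$, requirements (i)--(iii) hold.

For (iv), let $|Y|\leq\delta$ and let $y$ be the set of ordinal entries of members of $Y$. If $Y$ captures $e_{U,\lambda}$, then $U$ occurs in $Y$ and $\lambda,c_{U,\lambda}\in j_U(y)$. Thus either $\lambda\in j_U[y]$, or $\lambda$ lies in the block of one of the at most $\delta$ many limit points of $y$. In each such block, $(*)$ leaves at most $\delta$ possibilities.
\end{proof}

Fix a system of rows. Let $\JJ$ be the collection of all $Y\subseteq I$ of size at most $\delta$ that capture no row. This is a $\delta$-complete ideal containing all sets of size less than $\delta$. By normality, it is closed under the diagonal unions
\[
\nabla_\eta Y_\eta=\{x\mid x\in Y_\eta\text{ for some }\eta<\xi_x\}.
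\]

Write $I_\mu=\{x\in I\mid\theta_x\leq\mu\}$. Let $\QQ$ consist of all partial functions $p$ from $\{(x,\alpha)\mid x\in I,\ \alpha<\theta_x\}$ to $2$ such that, for every regular $\mu$, fewer than $\mu$ pairs in the domain of $p$ have their first entry in $I_\mu$. We order $\QQ$ by reverse inclusion. For $Y\subseteq I$, we write $p\res Y$ for the part of $p$ on the coordinates in $Y$, and $\QQ_Y$ for the corresponding factor.

The forcing $\QQ$ is an Easton product of Cohen forcings. It is $\delta^{++}$-directed closed, and it is mild by Easton's argument (see \cite[Theorem 15.18]{Jech}). For regular $\mu>\delta^+$, the factor $\QQ_{I_\mu}$ has size at most $\mu$ and the factor $\QQ_{I\setminus I_\mu}$ is $\mu^+$-closed. By Easton's lemma, the latter adds no $\mu$-sequences over an extension by a forcing of size at most $\mu$.

Define
\[
p\leq^*q\iff p\res(I\setminus Y)\supseteq q\res(I\setminus Y)\text{ for some }Y\in\JJ,
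\]
and let $\PP=(\QQ,\leq^*)$. The identity is a projection from $\QQ$ to $\PP$: if $Y$ witnesses $r\leq^*p$, then $(p\res Y)\cup(r\res(I\setminus Y))$ extends $p$ and is $\leq^*$-below $r$.

Let $G$ be $\QQ$-generic and write $G_Y=G\cap\QQ_Y$. Let $H$ be the $\leq^*$-upward closure of $G$. For regular $\mu>\delta^+$, the filter $H_\mu=H\cap\QQ_{I_\mu}$ is generic for $\PP_\mu=(\QQ_{I_\mu},\leq^*)$. The extension by $\PP$ is $N=\bigcup_\mu V[H_\mu]$. Since $\JJ$ is an ideal, we have
\begin{equation}\label{eq:forget}
H_\mu\in V[G_{I_\mu\setminus Y}]\quad\text{for every }Y\in\JJ.
\end{equation}

\begin{lemma}\label{lem:mild}
The forcing $\PP$ is mild. If the supercompactness of $\delta$ is indestructible under $\delta$-directed closed set forcing, then $\delta$ is supercompact in $N$.
\end{lemma}

\begin{proof}
For $\mu<\mu'$, we have $V[H_{\mu'}]\subseteq V[H_\mu][G_{I_{\mu'}\setminus I_\mu}]$, so this model has no more $\mu$-sequences of ordinals than $V[H_\mu]$. Consequently, every rank initial segment of $N$ is a rank initial segment of $V[H_\mu]$ for all large $\mu$. Thus $N$ is transitive, almost universal in $V[G]$ and closed under the G\"odel operations. It is therefore an inner model of $V[G]$, and it satisfies choice because each $V[H_\mu]$ does. The remaining parts of mildness follow from $V\subseteq N\subseteq V[G]$.

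For the second statement, it now suffices to show that each $\PP_\mu$ is $\delta$-directed closed. In a $\leq^*$-directed family of fewer than $\delta$ conditions, any two members are compatible as functions outside some set in $\JJ$. Let $Y\in\JJ$ be the union of these sets. The union of the restrictions to $I\setminus Y$ is a lower bound.
\end{proof}

\begin{lemma}\label{lem:adds}
If $U\in\UU$ and $\lambda\in S_U$, then $N$ contains a function from $\lambda$ to $2$ that is fresh over $\Ult(N,U)$.
\end{lemma}

\begin{proof}
Let $e=e_{U,\lambda}$, let $G^x\colon\theta_x\to2$ be the generic function at $x$, and set $A=[\xi\mapsto G^{e(\xi)}]_U$. By closure, each proper initial segment of $A$ is contained in $[\xi\mapsto p(e(\xi),\cdot)]_U$ for some $p\in G$, and so lies in $\Ult(V,U)$. No member of $\JJ$ captures $e$. Hence, for large $\mu$,
\[
A=\bigcup\{[\xi\mapsto p(e(\xi),\cdot)]_U\mid p\in H_\mu\}\in N.
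\]
If $A$ were in $\Ult(N,U)$, then some $G^x$ would be in $N$. This contradicts \eqref{eq:forget} with $Y=\{x\}$.
\end{proof}

\section{Ultrapowers of the intermediate extension}\label{sec:core}

We now show that the forcing adds no unintended fresh sets. In this section we fix a large regular cardinal $\mu$ and write $I$, $\JJ$, $\QQ$, $\PP$, $G$ and $H$ for their restrictions to $I_\mu$, so that all of these are sets. Rows may take values outside $I_\mu$, but this plays no role. For $Y\subseteq I$ in $V$, let
\[
V^Y=V[G_{I\setminus Y}].
\]
Thus $V[H]\subseteq V^Y$ for $Y\in\JJ$. Let $W$ be any normal ultrafilter on $\delta$. All functions called $A$ or $b_\eta$ below map an ordinal into the ordinals.

We do not claim that $V[H]$ is the intersection of the models $V^Y$ with $Y\in\JJ$. The first lemma shows that the difference is invisible to $W$. It is here that requirement (iv) of Definition \ref{def:rows} is first needed.

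\begin{lemma}\label{lem:split}
Suppose that $A=[\eta\mapsto b_\eta]_W$ holds in $V[G]$ and that $A\in V[H]$. Suppose also that for $W$-almost all $\eta$, we have $b_\eta\in V^Y$ for all $Y\in\JJ$. Then $A\in\Ult(V[H],W)$.
\end{lemma}

\begin{proof}
Otherwise there is $X\in W$ such that each $b_\eta$ with $\eta\in X$ lies in every $V^Y$ with $Y\in\JJ$, but not in $V[H]$. Fix $\QQ$-names $\dot b_\eta$, a $\PP$-name $\dot A$, and a condition $p_0$ that forces this, decides the domains of the $\dot b_\eta$, and forces $[\eta\mapsto\dot b_\eta]_W=\dot A^{\dot H}$.

Work in $V$. Two conditions $p,p'\leq p_0$ form a \emph{pair} if they have the same domain and the set
\[
\Delta(p,p')=\{x\mid p(x,\alpha)\neq p'(x,\alpha)\text{ for some }\alpha\}
\]
belongs to $\JJ$. The pair \emph{splits} $\eta$ if, for some $\alpha$, its two members force different values for $\dot b_\eta(\alpha)$.

\begin{claim*}
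Let $(p,p')$ be a pair, let $\eta\in X$ and let $Z\in\JJ$. Then there are $Y\in\JJ$ disjoint from $Z$ and a pair $(q,q')$ that splits $\eta$, such that $q\leq p$, $q'\leq p'$ and $\Delta(q,q')\subseteq\Delta(p,p')\cup Y$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Pick $r\leq p$ and a $\QQ_{I\setminus Z}$-name $\dot c$ such that $r\Vdash\dot b_\eta=\dot c$.

Some pair $(s,s')$ below $r$ splits $\eta$. To see this, suppose not. Any two conditions below $r$ that are compatible outside a set in $\JJ$ can be extended to a pair, so they cannot force different values for any $\dot b_\eta(\alpha)$. Hence, in any extension by a generic filter containing $r$, we have $b_\eta(\alpha)=\beta$ if and only if some $s\leq r$ in $H$ forces this. That puts $b_\eta$ in $V[H]$, contrary to the choice of $p_0$.

Let $s$ and $s'$ force different values for $\dot b_\eta(\alpha)$. The value that $s'$ forces for $\dot c(\alpha)$ is already forced by $s'\res(I\setminus Z)$. We may therefore replace $s'\res Z$ by $s\res Z$, and assume that $Y=\Delta(s,s')$ is disjoint from $Z$.

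Let $t=p'\cup(s\setminus p)$ and let $q'\leq t$ decide $\dot b_\eta(\alpha)$. One of $s$ and $s'$, call it $s^*$, forces a different value. Then $q=s^*\cup(q'\setminus t)$ and $q'$ are as required.
\end{proof}

Let $\mathcal M$ be an elementary submodel of a large $\mathrm H(\chi)$ that has size $\delta$, includes $\delta+1$, is closed under sequences of length less than $\delta$, and contains $\QQ$, $\JJ$, $X$, $p_0$ and the sequence of names. Set $y=\mathcal M\cap I$. List the rows captured by $y$ as $\seq{e_i}{i<\delta}$, allowing repetitions, and put
\[
Z_\eta=y\cap\{e_i(\xi)\mid i,\xi\leq\eta\}\in\JJ\cap\mathcal M.
\]
If $y$ captures no row, put $Z_\eta=\emptyset$.

Starting from $(p_0,p_0)$, build a decreasing $\delta$-sequence of pairs in $\mathcal M$, taking unions at limit stages. At a stage $\eta\in X$, apply the claim inside $\mathcal M$ with $Z=Z_\eta$, and call the resulting set $Y_\eta$. At other stages, do nothing and set $Y_\eta=\emptyset$. The unions at limit stages are pairs because $\JJ$ is $\delta$-complete. Each $Y_\eta$ is an element of $\mathcal M$ of size at most $\delta$, so $Y_\eta\subseteq y$.

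We check that $Y=\bigcup_{\eta<\delta}Y_\eta$ is in $\JJ$. A row captured by $Y$ must be some $e_i$. Each set $e_i^{-1}[Y_\eta]$ is null for the ultrafilter of $e_i$, and for $\eta\geq i$ it is disjoint from $\eta+1$. So $e_i^{-1}[Y]$ is covered by fewer than $\delta$ null sets together with a diagonal union of null sets, and is null.

It follows that the union $(p,p')$ of the whole sequence is a pair, and it splits every $\eta\in X$. Let $G'$ be generic with $p\in G'$. Obtain $G''$ from $G'$ by flipping the bits on which $p$ and $p'$ differ. Then $G''$ is generic, $p'\in G''$ and $V[G']=V[G'']$. The two filters have the same $\leq^*$-upward closure, so they give the same value to $\dot A$. But they give different values to $\dot b_\eta$ for all $\eta\in X$, a contradiction.
\end{proof}

The second lemma extracts a limit of the pattern from the coordinates on which the functions $b_\eta$ depend.

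\begin{lemma}\label{lem:core}
Suppose that $A\in V[H]\setminus\Ult(V[H],W)$ and that $A\in\Ult(V^Y,W)$ for all $Y\in\JJ$. Then $\vec S$ has a $W$-limit in $V$. If, moreover, $A$ is fresh over $\Ult(V[H],W)$ and its domain is some $\lambda\in R_W$, then $\lambda$ is such a limit.
\end{lemma}

\begin{proof}
Write $j$ for the ultrapower embedding of $V$ by $W$. In $V[G]$, let $A=[\eta\mapsto b_\eta]_W$. By Lemma \ref{lem:split}, we may assume that for every $\eta<\delta$ there is $Y_\eta\in\JJ$ with $b_\eta\notin V^{Y_\eta}$. Set $y=\bigcup_{\eta<\delta}Y_\eta$ and
\[
\mathcal I_\eta=\{Y\subseteq y\mid b_\eta\in V^Y\}.
\]
For $Y,Y'\subseteq y$, the models $V^Y$ and $V^{Y'}$ are mutually generic extensions of $V^{Y\cup Y'}$. Hence $\mathcal I_\eta$ is an ideal. Pick an ultrafilter $q_\eta$ on $y$ that contains $Y_\eta$ and is disjoint from $\mathcal I_\eta$. Since $|\mathcal P(y)|\leq\delta^+$, the sequences of the $Y_\eta$ and of the $q_\eta$ belong to $V$. So $F=[\eta\mapsto q_\eta]_W$ is an ultrafilter on $j(y)$ in $\Ult(V,W)$.

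If $Y\in\JJ$, then $A\in\Ult(V^Y,W)$, and so $b_\eta\in V^Y$ for almost all $\eta$. This gives
\begin{equation}\label{eq:avoid}
j(Y)\notin F\quad\text{for all }Y\in\JJ\text{ with }Y\subseteq y.
\end{equation}
In particular, $y$ captures some row. List the rows it captures as $\seq{e_i}{i<\delta}$, allowing repetitions, and let $U_i$ be the ultrafilter of $e_i$. Set $f(i,\xi)=\theta_{e_i(\xi)}$. For $x\in y$, put $\pi(x)=(i,\xi_x)$, where $i<\xi_x$ is least with $x=e_i(\xi_x)$. If there is no such $i$, leave $\pi(x)$ undefined. Then $\pi$ is injective and $\theta_x=f(\pi(x))$ on its domain.

\begin{claim*}
The map $j(\pi)$ sends $F$ to an ultrafilter $E$ on $D$ such that $j(X)\cap D\in E$ for all large $X$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $X$ be large. Consider a row captured by $y$, and let $i$ be its least index. By (ii) and (iii) of Definition \ref{def:rows}, each $e_{i'}$ with $i'<i$ differs from $e_i$ on a set in $U_i$. Therefore $\pi(e_i(\xi))=(i,\xi)\in X$ for $U_i$-almost all $\xi$. This shows that $y\setminus\pi^{-1}[X]\in\JJ$. By \eqref{eq:avoid}, we get $j(\pi)^{-1}[j(X)]\in F$.

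Next, $F$ contains $[\eta\mapsto Y_\eta]_W$, and by \eqref{eq:avoid} it does not contain $j(\nabla_\eta Y_\eta)$. If $x$ lies in the first of these sets but not in the second, then the second entry of $j(\pi)(x)$, when defined, is at most $\delta$. The first entry is smaller than the second. So $j(\pi)(x)\in D$ for $F$-almost all $x$.
\end{proof}

By the claim and \L o\'s's theorem, the ordinal
\[
\Bigl[\eta\mapsto\cof\Bigl(\prod_{x\in y}\theta_x/q_\eta\Bigr)\Bigr]_W
\]
is a $W$-limit of $\vec S$. This proves the first statement.

Now let $A$ be fresh with domain $\lambda\in R_W$. For almost all $\eta$, the domain $\lambda_\eta$ of $b_\eta$ is a regular cardinal above $\delta^+$ and all proper initial segments of $b_\eta$ are in $V[H]$. Indeed, otherwise a choice of counterexamples would represent a proper initial segment of $A$ outside $\Ult(V[H],W)$. Fix such an $\eta$, and let $\nu$ be the limit of $x\mapsto\theta_x$ along $q_\eta$.

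By Easton's lemma, $b_\eta\in V[G_{I_{\lambda_\eta}}]$. Hence $y\setminus I_{\lambda_\eta}\in\mathcal I_\eta$, and $\nu\leq\lambda_\eta$.

Next, let $\rho$ be regular with $\delta^+<\rho<\lambda_\eta$, and set $Y=Y_\eta\cap I_\rho\in\JJ$. The model $V^Y$ contains all proper initial segments of $b_\eta$, and $V[G]$ is an extension of it by a forcing of size at most $\rho$. A single condition in the generic filter therefore decides cofinally many of these segments, so $b_\eta\in V^Y$. Thus $Y\notin q_\eta$, and $\nu>\rho$.

Consequently, either $\nu=\lambda_\eta$, or $\nu$ is singular and $\nu^+=\lambda_\eta$. In both cases, Lemma \ref{lem:cof} shows that $\prod_{x\in y}\theta_x/q_\eta$ has cofinality $\lambda_\eta$. So the limit found above is $\lambda$.
\end{proof}

\section{Realizing patterns}

It remains to choose the ground model so that Lemma \ref{lem:core} applies to all fresh functions. The next two lemmas are variants of results of Sakai \cite{Sakai}; see also \cite[Lemma 7.2]{LM}. We use a supercompact cardinal because we need his conclusion to persist in further extensions.

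\begin{lemma}\label{lem:closed}
Let $W$ be a normal ultrafilter on $\delta$ and let $A\in V$ be a function from an ordinal into the ordinals. If $A\in\Ult(V[K],W)$ for some $K$ that is generic for a $\delta^+$-closed forcing, then $A\in\Ult(V,W)$.
\end{lemma}

\begin{proof}
Let $r$ force that $\dot b$ represents $A$, and let $K_0\times K_1$ be generic for the square of the forcing below $(r,r)$. Then $\dot b^{K_0}(\eta)=\dot b^{K_1}(\eta)$ for $W$-almost all $\eta$. By mutual genericity, almost all of these values are in $V$, and by closure so is the sequence they form.
\end{proof}

Call $A\colon\tau\to\Ord$ \emph{$W$-approximated} if $A\res j_W(z)\in M_W$ for every set $z$ of at most $\delta^+$ ordinals. This notion is absolute between models with the same $\delta^+$-sequences of ordinals. Every fresh function with domain in $R_W$ is $W$-approximated, because $|j_W(z)|\leq\delta^+$. Moreover, if all $W$-approximated functions are in $M_W$, then $M_W$ has the $\delta^{++}$-approximation property, because $j_W(\delta^+)<\delta^{++}$.

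\begin{lemma}\label{lem:generic}
Let $V$ be as in Theorem \ref{thm:measurable}, and let $G'$ be generic for a $\delta^{++}$-directed closed set forcing $\QQ'$. Then in $V[G']$, for each normal ultrafilter $W$ on $\delta$, every $W$-approximated function belongs to the ultrapower by $W$.
\end{lemma}

\begin{proof}
Write $V=V_1[g]$, where $\kappa=(\delta^{++})^V$ is supercompact in $V_1$ and $g$ is generic for the collapse. Let $A\colon\tau\to\Ord$ be $W$-approximated in $V[G']$. In $V_1$, take a $\chi$-supercompactness embedding $k\colon V_1\to M^*$ with critical point $\kappa$, where $\chi$ exceeds $\tau$ and the hereditary size of a name for $\QQ'$.

We lift $k$ in the standard way (see \cite[Sections 9, 12 and 14]{Cummings}). In $M^*[g]$, the forcing $\QQ'$ is $\delta^+$-closed and has size less than $k(\kappa)$. By absorption, $\mathbb C=\Col(\delta^+,[\kappa,k(\kappa)))$ is equivalent to $\QQ'\times\mathbb C$. Forcing with $\mathbb C$ over $V[G']$ thus yields a generic $g^*\supseteq g$ with $G'\in M^*[g^*]$, and $k$ lifts to $V\to M^*[g^*]$. In the target model, $k[G']$ is a directed subset of $k(\QQ')$ of size less than $k(\kappa)$, so it has a lower bound. Forcing below this bound lifts $k$ to $V[G']$. Both steps are $\delta^+$-closed, the second because $M^*[g^*]$ is closed under $\delta$-sequences. Note that $k(W)=W$.

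For $z\in\mathcal P_\kappa(\tau)^{V[G']}$, choose $a_z$ with $[a_z]_W=A\res j_W(z)$ such that each $a_z(\eta)$ is a partial function on $z$. If $z\subseteq z'$, then $a_z(\eta)=a_{z'}(\eta)\res z$ for almost all $\eta$. Let $a^*$ be the value of $k(z\mapsto a_z)$ at $k[\tau]$, and set
\[
b(\eta)=\{(\alpha,\beta)\mid(k(\alpha),k(\beta))\in a^*(\eta)\}.
\]
For each $z$, we have $k(z)=k[z]\subseteq k[\tau]$. So elementarity gives $b(\eta)\res z=a_z(\eta)$ for almost all $\eta$. The sets $j_W(z)$ cover $j_W(\tau)$, and therefore $[b]_W=A$. Now apply Lemma \ref{lem:closed} in $V[G']$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $V$ be as in Theorem \ref{thm:measurable}, let $\vec S$ be a pattern with a system of rows, and let $N$ be the extension from Section \ref{sec:forcing}. Let $W$ be a normal ultrafilter on $\delta$. Then every member of $\Fr(W)^N$ is a $W$-limit of $\vec S$ in $V$. If there are no such limits, then $\Ult(N,W)$ has the $\delta^{++}$-approximation property in $N$.
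\end{proposition}

\begin{proof}
Suppose that $A\in N$ is $W$-approximated and not in $\Ult(N,W)$. Pick $\mu$ so large that $V[H_\mu]$ contains $A$, together with representatives for all initial segments of $A$ that lie in $\Ult(N,W)$. In the notation of Section \ref{sec:core}, each $V^Y$ with $Y\in\JJ$ contains $A$ and is an extension of $V$ by a $\delta^{++}$-directed closed set forcing. By Lemma \ref{lem:generic}, we have $A\in\Ult(V^Y,W)$. Both statements now follow from Lemmas \ref{lem:core} and \ref{lem:function}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measurable}]
Set $S_U=j_U[T_U]$ and $S^*_U=\{\lambda\in R_U\mid\cof(\lambda)\in T_U\}$. The pattern $\vec S^*$ satisfies (B) by assumption (ii). To verify (A), let $\nu$ be the supremum of a strictly increasing sequence in $S^*_U$ of limit length at most $\delta$. If the cardinalities of its terms are eventually equal to $\theta$, then $\theta\leq\nu<(\nu^+)^{M_U}\leq j_U(\theta)$, so $(\nu^+)^{M_U}$ has cofinality $\theta$. Otherwise $\nu$ is a singular cardinal and assumption (i) applies. So $\vec S^*$ is closed.

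By Lemma \ref{lem:rows}, the pattern $\vec S$ has a system of rows. For $U\in\UU$, its $U$-limits lie in $S^*_U$. Lemma \ref{lem:adds} and Proposition \ref{prop:upper} give $S_U\subseteq\Fr(U)^N\subseteq S^*_U$, so $\Spec(U)^N=T_U$. If $T_U=\emptyset$, then there are no $U$-limits, and the approximation property follows.
\end{proof}

For Theorem \ref{thm:main} we also need $(*)$. It is obtained by making $\delta^+$ a former inaccessible cardinal.

\begin{lemma}\label{lem:star}
Assume that the $\GCH$ holds and that $\delta<\kappa$ are supercompact. Then some generic extension satisfies the assumption on $V$ in Theorem \ref{thm:measurable}, satisfies $(*)$, and has the supercompactness of $\delta$ indestructible under $\delta$-directed closed set forcing.
\end{lemma}

\begin{proof}
Let $V_0$ be obtained by Laver's preparation of $\delta$ \cite{Laver}, and let $\iota$ be the least inaccessible cardinal above $\delta$. Let $V_1$ be a $\Col(\delta,{<}\iota)$-generic extension of $V_0$. In $V_1$, we have $\iota=\delta^+$, the $\GCH$ holds above $\delta$, and $\kappa$ is supercompact. Let $V$ be a $\Col(\iota,{<}\kappa)$-generic extension of $V_1$. The two collapses are $\delta$-directed closed, so $\delta$ remains indestructibly supercompact. Every set of at most $\delta$ ordinals in $V$ is contained in a set in $V_0$ of size less than $\iota$ there.

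In $V$, let $U$ be a normal ultrafilter on $\delta$ and let $\nu$ be singular of cofinality $\delta$. Then $\nu>\kappa$ and $\varepsilon=\cof(\nu)^{V_0}<\iota$. In $V_0$, fix an increasing continuous sequence $\seq{\nu_i}{i<\varepsilon}$ of cardinals above $\kappa$ that is cofinal in $\nu$. Also in $V_0$, fix a sequence $\seq{d_\gamma}{\gamma<\nu^+}$ in $\prod_{i<\varepsilon}\nu_i^+$ that is strictly increasing modulo bounded sets. This is possible because any $\nu$ members of the product have an upper bound modulo bounded sets.

In $V$, let $\seq{i_\xi}{\xi<\delta}$ be increasing, continuous and cofinal in $\varepsilon$, and set $c_\gamma=[\xi\mapsto d_\gamma(i_\xi)]_U$. By normality, $[\xi\mapsto\nu_{i_\xi}]_U=\nu$. So the $c_\gamma$ form a strictly increasing sequence in $\nu^+$. Let $C$ be its range.

Given a set $y$ of at most $\delta$ ordinals, cover it by $y_0\in V_0$ of size less than $\iota$ in $V_0$. If $c_\gamma\in j_U(y)$, then the function $d_\gamma\cap(\varepsilon\times y_0)\in V_0$ has unbounded domain in $\varepsilon$, and so it determines $\gamma$. Since $\iota$ is inaccessible in $V_0$, there are fewer than $\iota$ such functions. Hence $|C\cap j_U(y)|\leq\delta$ in $V$.
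\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work in the model of Lemma \ref{lem:star} and let $\vec S$ be a closed pattern. By Lemma \ref{lem:rows}, it has a system of rows. By Lemma \ref{lem:mild}, the corresponding forcing is mild and $\delta$ is supercompact in $N$.

Fix $U\in\UU$. Ordinals of cofinality at most $\delta^+$ are covered by the facts from \cite{LM} quoted in the introduction. For the other ordinals, (ii) implies (i) by Lemmas \ref{lem:adds} and \ref{lem:function}. The converse follows from Proposition \ref{prop:upper}, since $\vec S$ is closed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mitchell}]
We may assume the $\GCH$ and pass to the model of Lemma \ref{lem:star}. Assign distinct successors of regular cardinals $\theta_U>\delta^+$ to all normal ultrafilters $U$ on $\delta$, set $S_U=\{j_U(\theta_U)\}$, and form $N$. Since $\delta$ is supercompact in $N$, Theorem \ref{thm:necessary} and (B) show that $U\in M_W$ implies $\Spec(U)\subseteq\Spec(W)$ there.

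Conversely, assume this inclusion. By Lemma \ref{lem:adds}, we have $\theta_U\in\Spec(W)$. As $\theta_U$ is not the successor of a singular cardinal, $j_W(\theta_U)\in\Fr(W)$. By Proposition \ref{prop:upper}, this ordinal is a $W$-limit of $\vec S$. Changing the witnessing function outside a large set, we may assume that $f(i,\xi)=\theta_{U_i}$ for all $i$ and $\xi$. By Lemma \ref{lem:cof}, the function $j_W(f)$ equals $j_W(\theta_U)$ almost everywhere with respect to $E$. So $E$ concentrates on $\{i\mid U_i=U\}\times(\delta+1)$. As in the proof of Proposition \ref{prop:explicit}, this implies that $U=W$ or $U\in M_W$.
\end{proof}

\section{Consistency strength}

Sections \ref{sec:forcing} and \ref{sec:core} use no large cardinal above $\delta$. If only subsets of $\delta^{++}$ matter, weak compactness can replace supercompactness in Lemma \ref{lem:generic}, as in \cite[Theorem 7.3]{LM}.

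\begin{proof}[Proof of Theorem \ref{thm:strength}]
By \cite[Theorem 7.1]{LM}, if $\delta^{++}$ has no unbounded subset that is fresh over $M_{U_0}$, then (i) holds in an inner model.

For the converse, pass to $L[U]$ and apply the small forcing of Kunen and Paris \cite{KP}. We obtain a model $V_1$ in which the $\GCH$ holds above $\delta$, some $\kappa>\delta$ is weakly compact, and $\delta$ carries two distinct normal ultrafilters. The Mitchell order is asymmetric, so we can name them $U_0$ and $U_1$ with $U_1\notin M_{U_0}$. Let $V=V_1[g]$ be a $\Col(\delta^+,{<}\kappa)$-generic extension. There $\kappa=\delta^{++}$ is fixed by both embeddings.

Set $S_{U_0}=\emptyset$ and $S_{U_1}=\{\kappa\}$. This pattern is closed by Proposition \ref{prop:explicit}, so it has no $U_0$-limits. It has a system of rows with $I=\delta$ and $\theta_x=\kappa$ for all $x$. In the resulting model $N=V[H]$, Lemma \ref{lem:adds} provides a subset of $\kappa$ that is fresh over $\Ult(N,U_1)$.

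Suppose that $A\colon\kappa\to2$ in $N$ is fresh over $\Ult(N,U_0)$. In $N$, choose $\vec a=\seq{a_\gamma}{\gamma<\kappa}$ with $a_\gamma\in\mathrm H(\kappa)$ and $[a_\gamma]_{U_0}=A\res\gamma$. Fix $Y\in\JJ$ and write $V^Y=V[G']$. The forcing that adds $G'$ is contained in $\mathrm H(\kappa)$.

In $V_1$, take a transitive model $P$ of $\ZFC^-$ of size $\kappa$ that is closed under sequences of length less than $\kappa$ and contains $V_\kappa$ and a name for $\vec a$. Weak compactness gives an elementary embedding $k\colon P\to P^*$ with critical point $\kappa$, where $P^*$ is transitive and has the same closure \cite[Theorem 1.3]{Hauser}. As in Lemma \ref{lem:generic}, with $\bigcup G'$ as the lower bound, $k$ lifts to $P[g][G']$ in a $\delta^+$-closed extension of $V[G']$.

Let $b=k(\vec a)(\kappa)$. Since $k$ fixes $U_0$ and each $a_\gamma$, we have $a_\gamma(\eta)\subseteq b(\eta)$ for $U_0$-almost all $\eta$. Hence $A=[b]_{U_0}\res\kappa$, and Lemma \ref{lem:closed} gives $A\in\Ult(V^Y,U_0)$. This holds for all $Y\in\JJ$, so Lemma \ref{lem:core} produces a $U_0$-limit, a contradiction.
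\end{proof}

\section{Open Questions}

Strong compactness enters the classification only through Theorem \ref{thm:necessary}. For an arbitrary measurable cardinal, Theorems \ref{thm:measurable} and \ref{thm:zfc} give a sufficient and a necessary condition, and these do not match.

\begin{question}
Under the $\GCH$, which classes can be of the form $\Spec(U)$ when $\delta$ is only assumed to be measurable?
\end{question}

Theorem \ref{thm:necessary} concerns the cofinalities, computed in the ultrapower, of ordinals with fresh subsets. In the models of Theorem \ref{thm:main}, this cofinality decides whether an ordinal has a fresh subset. If that is always so, then our results also classify the classes of ordinals themselves.

\begin{question}
Assume that the $\GCH$ holds above $\delta$ and let $\lambda\in\Fr(U)$. Must $\lambda$ itself have an unbounded subset that is fresh over $M_U$?
\end{question}

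\end{document}
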